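\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title[Perfect Sampling in Polylogarithmic Time]{Perfect Sampling of Generalized Jackson Networks in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that samples exactly from the steady state of a stable generalized Jackson network with phase-type interarrival and service times, in expected time polylogarithmic in $1/(1-\rho)$, where $\rho$ is the largest traffic intensity. The topology is arbitrary, and the stations may approach saturation at unrelated rates. Earlier perfect samplers generate every event in a window whose length is at least of order $(1-\rho)^{-2}$. For networks of bounded degree in which every station has an entrance and an exit and the spare capacities are comparable, the expected time is polynomial jointly in the number of stations and $\log(1/(1-\rho))$.
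\end{abstract}
\maketitle

\section{Introduction}

We show that an exact sample from the steady state of a generalized Jackson network (GJN) in heavy traffic can be drawn exponentially faster than the network itself reaches equilibrium.

A GJN has $d$ single-server FIFO stations with unlimited waiting room. Station $i$ is fed from outside by a renewal process of rate $\lambda_i\ge0$ and has i.i.d.\ service times of mean $1/\mu_i$. A customer served at $i$ moves to $j$ with probability $Q_{ij}$ and leaves with probability $Q_{i0}=1-\sum_{j\ge1}Q_{ij}$. All these variables are independent, $Q_{ii}=0$, and $Q^n\to0$. The flows, traffic intensities and spare capacities are
\[
\phi=(\mathrm{Id}-Q^{\top})^{-1}\lambda,\qquad \rho_i=\phi_i/\mu_i,\qquad \delta_i=1-\rho_i .
\]
We discard stations with $\phi_i=0$ and assume stability, that is, $\delta:=\min_i\delta_i>0$.

Blanchet and Chen \cite{BC19} gave the first perfect sampler for such networks. Before that, networks had been treated under Markovian or finite-buffer assumptions; see, for example, \cite{BDGP}. Their algorithm simulates a dominating system, event by event, far enough into the past to see the whole network empty. The busy period in progress at a bottleneck already has length of order $\delta^{-2}$. The same factor governs the run length of ordinary steady-state simulation \cite{Whitt,Asm} and enters the cost of perfect samplers for multi-server queues \cite{BDP,BPS}. Simulation is thus slowest in the congested regime, where it is most needed. Diffusion approximations avoid the factor, and can be simulated efficiently in high dimension \cite{BCGS}, but they are not exact.

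We remove this factor for phase-type distributions.
\begin{itemize}
\item For every topology and all stable loads, an exact sample costs $O((\log(2/\delta))^{\kappa d^2})$ in expectation, where $\kappa$ is an absolute constant (Theorem \ref{T1}).
\item Under uniformity conditions on the network, the expected cost is polynomial jointly in $d$, $\log(2/\delta)$ and $\max_i\delta_i/\delta$ (Theorem \ref{T2}).
\end{itemize}
Apart from models with an explicit stationary law, such as product-form networks, we know of no earlier exact sampler for networks with cost $o(\delta^{-2})$.

Phase-type laws are dense among the laws on $(0,\infty)$, but they form a smaller class than that of \cite{BC19}. Some knowledge of the laws is indispensable. The $M/M/1$ queues with loads $1-\delta$ and $1-2\delta$ have stationary laws a constant apart in total variation, so an algorithm that sees only individual interarrival and service times needs order $\delta^{-2}$ of them. Our results concern complexity: the exponents are large, and we have not implemented the algorithm.

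Long sums of service times are easy to generate. The difficulty is that the final state depends on all the idle periods, and each of these affects the others through the routing. Our strategy rests on a dichotomy. While some queue is long, its server cannot idle, and the problem has one station fewer. If all queues are short again and again, the network forgets its past, which may then be skipped. A bisection finds a time from which the past is forgotten and little work remains. Forgetting must be exact, and we cannot afford to wait for an empty network. We obtain it by showing that chains of busy periods, each opened by a departure from the preceding one, are short.

Several tools come from earlier work. The monotonicity of GJNs with service times attached to stations is classical \cite{BF,CTK}. Our draining operation is a form of the least action principle, which Friedrich and Levine \cite{FL} used to simulate growth models without following their steps, and Lemma \ref{Lloynes} is a relative of Wilson's cycle popping \cite{Wilson}. Contraction after every station has idled was used for reflected Brownian motion in \cite{BC20}, following \cite{KR}, and \cite{BCGS} measures forgetting by a derivative in the initial condition. Moment bounds on the scale $1/\delta_i$ of Lemma \ref{Lbounds} appear in \cite{GCD}. Lemma \ref{Laccess} combines dyadic generation of partial sums \cite{GGN} with the idea, taken from \cite{BC15}, of locating all exceptional coefficients in advance.

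Section 2 describes the model. Section 3 constructs the bounding processes. Section 4 states the algorithm and the main results, Section 5 implements its central step, and Section 6 treats large networks. The remaining proofs are in the Appendix.

\section{An Introduction to CFTP and to the Model}

\subsection{Elements of Coupling From The Past}
We use the monotone form of coupling from the past (CFTP) \cite{PW}. On one probability space we construct, for each $s<0$, a copy of the network started empty at time $s$. We then find lower and upper processes on $[-T,0]$ which enclose the copies started sufficiently long ago. If the two agree at time $0$, their common value has the stationary law. Otherwise we double $T$ and keep the same input.

\subsection{Description of the GJN}
Fix a finite list of phase-type laws on $(0,\infty)$ and a constant $c_0>0$.

\smallskip\noindent\textbf{Assumptions:}
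\begin{enumerate}[1.]
\item Each interarrival or service law is a rescaling of a law in the list.
\item The $\mu_i$ and the nonzero $\lambda_i$ lie in $[c_0,1/c_0]$. Every nonzero $Q_{ij}$, $0\le j\le d$, is at least $c_0$.
\end{enumerate}
Any given phase-type network satisfies these assumptions. They specify what stays fixed as $\delta\to0$. We delete unreachable phases. The queue lengths, with the phases of the arrival streams and of the busy servers, form an irreducible positive recurrent Markov chain \cite{Dai}.

Cost is counted in operations on real numbers: arithmetic, comparison, integer part, $\exp$, $\log$, and drawing a uniform variable. We write $|\cdot|$ for the maximum norm and read inequalities componentwise. Until Section 6, the positive constants $C,c$ depend only on the list, $c_0$ and $d$. The time scale $T$ is a power of two, and
\[
K=K(T)=\lceil(d\log T)^p\rceil,\qquad \eta=\exp(-d\log^2T),
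\]
with $p=5$ until Section 6. We consider only scales $T$ that exceed a large constant and satisfy $T\ge K^5$. In particular $K$ exceeds any given constant.

Station $i$ has a two-sided i.i.d.\ sequence of \emph{entries}, each consisting of a service time and a destination. Lay the service times end to end along the real line, so that entry $0$ ends at the origin. Let $S_i(b)$ be the index of the last entry that ends at or before $b$. Let $S_{ij}(b)$ be the corresponding signed count of entries with destination $j$, with $S_{ij}(0)=0$. Let $N_i$ be the two-sided stationary counting process of external arrivals, with $N_i(0)=0$. These right-continuous functions are the \emph{input}.

\subsection{Random Access to the Input}
The input is \emph{regular} on an interval if each $f\in\{N_i,S_i,S_{ij}\}$, with respective rate $\bar f\in\{\lambda_i,\mu_i,\mu_iQ_{ij}\}$, satisfies there
\begin{equation}\label{reg}
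|f(x')-f(x)-\bar f\,(x'-x)|\le K\sqrt{1+|x'-x|}.
\end{equation}

\begin{lem}\label{Laccess}
At expected cost $Cd^2$ one can generate, jointly with the input, a scale $T_0$ such that $P(T_0>T)\le CT^{-10}$ and the input is regular on $[-5T,5T]$ for every $T\ge T_0$. For such $T$, any value of an input function on this interval, or the location of its jump with a given index, can then be found at conditional expected cost at most $K$. The queries may be chosen adaptively.
\end{lem}

From now on we charge $K$ for each query.

\section{Construction of the Auxiliary and Bounding Processes}

\subsection{Subnetworks}
A \emph{task} consists of a set $I$ of \emph{live} stations, initial queues $y\in\mathbb Z_+^I$, a horizon $h\le T$, and an input on $[0,\infty)$ that vanishes at $0$. Stations outside $I$ work without interruption. They and the external streams into $I$ are the \emph{sources}. In probability statements, the input of a task has arbitrary given initial phases, except that an empty live station begins with a fresh service.

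The \emph{position} $b_i$ of a live station is the amount of work it has done. At time $t$ and position $b\in\mathbb R^I$ the queue lengths are
\[
F_i(t,b)=y_i+N_i(t)+\sum_{j\notin I}S_{ji}(t)+\sum_{j\in I}S_{ji}(b_j)-S_i(b_i),\qquad i\in I .
\]
This is nondecreasing in $t$ and in $b_j$ for $j\ne i$, and nonincreasing in $b_i$. If $F(s,b)\ge0$, the \emph{trajectory} from $(s,b)$ is the continuous function defined, with right derivatives, by
\[
B(s)=b,\qquad \dot B_i(t)=\mathbf 1\{Y_i(t)>0\},\qquad Y(t)=F(t,B(t))\ge0 .
\]
The task asks for $B(h)$ when $B(0)=0$. We use the same notation for the whole network on the two-sided input, with $I=\{1,\dots,d\}$ and $y=0$.

Let $R=R_I$ be the $I\times I$ submatrix of $(\mathrm{Id}-Q^\top)\operatorname{diag}(\mu)$, and let $w=R^{-1}\mathbf 1$. Then $0\le R^{-1}\le C$ and $c\le w\le C$. The off-diagonal entries of $R$ are nonpositive, so
\begin{equation}\label{max}
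x\le mw\ \text{ and }\ x_i=mw_i\quad\Longrightarrow\quad (Rx)_i\ge m .
\end{equation}
Fix a constant $\alpha<1$ with $\alpha\ge1-1/(2\mu_iw_i)$ for all $I$ and $i\in I$.

We require of every task that
\begin{equation}\label{src}
\delta_j\sqrt h\le K\qquad\text{for } j\notin I .
\end{equation}
Then $\delta_j\tau\le K\sqrt\tau$ for $\tau\le h$, so the rate $\mu_j$ of such a station may be replaced by $\phi_j$ within the error in \eqref{reg}. On regular input the flow equations therefore give
\begin{equation}\label{lin}
F(t',b')-F(t,b)=-R\bigl(b'-b-\rho\,(t'-t)\bigr)+O\bigl(K\sqrt{1+|t'-t|+|b'-b|}\bigr),
\end{equation}
where $\rho=(\rho_i)_{i\in I}$.

\subsection{The Drained System}
Fix a time $t$, a target $z\in\mathbb Z_+^I$ and a position $b^0$. In a \emph{sweep}, every live station $i$ instantly completes $(F_i-z_i)^+$ services. To \emph{drain} is to repeat sweeps, starting from $b^0$, until $F\le z$.

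Suppose that $b\le\bar b$ and $F(t,\bar b)\le z$. Raising $b_i$ alone to $\bar b_i$ makes $F_i\le z_i$, so a sweep from $b$ does not pass $\bar b$. Hence draining ends at the least $\beta\ge b^0$ with $F(t,\beta)\le z$. Also $F_i(t,\beta)=z_i$ whenever $\beta_i>b_i^0$. Draining thus turns an upper bound on the queues into a lower bound on the position.

\subsection{The Paused System}
Given a trajectory $B$ and a time $r$, freeze the sources at time $r$, let the live stations operate for $\theta$ extra units of time, and then resume. We call this a \emph{pause} of length $\theta$ and write $B^\theta(t)$, $t\ge r$, for the resulting trajectory. The variable $t$ does not advance during the pause. Pauses will give upper bounds on the position.

\subsection{Comparison Results and Domination}
An interval $[s,t]$ is a \emph{round} for $B$ if every live station idles in it, that is, if $B_i(t)-B_i(s)<t-s$ for all $i\in I$.

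\begin{prop}\label{Pcomp}
\emph{i)} Trajectories that are ordered at some time remain ordered. For $\theta\le\theta'$ we have $0\le B^{\theta'}-B^\theta\le\theta'-\theta$.

\emph{ii)} Let $B'$ be a trajectory, possibly containing a pause, that started before time $r$ from a position at most $B(r)$. If $\sum_i(B_i'(r)-B_i(r))^+\le\theta$, then $B'\le B^\theta$ from time $r$ on.

Suppose now that the input is regular on an interval containing all the times and positions involved. There is a constant $C_0$ such that the following hold.

\emph{iii)} For any two trajectories, $m(t)=\max\{C_0K^2,\max_i(B'_i(t)-B_i(t))/w_i\}$ is nonincreasing. If $[s,t]$ is a round for $B$, then $m(t)\le\max\{C_0K^2,\alpha m(s)\}$.

\emph{iv)} If $|\beta-b^0|\le5T$, draining takes at most $K^3$ sweeps.
\end{prop}

Put $\Theta=C_0dK^2\max_I|w|$. We use two consequences repeatedly. First, if two trajectories are within $C\Theta$ at some time, then by iii) and \eqref{lin} their queues afterwards satisfy
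\begin{equation}\label{close}
|Y-Y'|\le C\Theta\le K^4/2 .
\end{equation}
Second, let $B'$ be as in ii), suppose that $0\le B'(s)-B(s)\le5T$, and suppose that $B$ completes $K$ successive rounds in $[s,r]$. As $\alpha^KT\le1$, parts i)--iii) give
\begin{equation}\label{sand}
B(t)\le B'(t)\le B^\Theta(t),\qquad t\ge r .
\end{equation}

\begin{lem}\label{Lbounds}
There is a constant $\gamma$ such that, on regular input, every trajectory started at time $0$ has the following properties.

\emph{i)} If $a\ge1$ and $Y_i(0)\le aK^2/\delta_i$ for all $i\in I$, then $Y_i(t)\le\gamma aK^2/\delta_i$ for all $i\in I$ and all $t$.

\emph{ii)} Under the same condition, $|Y(t+\tau)-Y(t)|\le\gamma aK\sqrt{1+\tau}$.

\emph{iii)} In all cases, $Y_i(t)\le\gamma K^2/\delta_i$ for $t\ge\gamma|Y(0)|/\delta$.
\end{lem}

We enlarge $\gamma\geq 2$ so that the bound $C\Theta$ in \eqref{close} is at most $\gamma K^2$.

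\subsection{Coalescence}
An \emph{event} is an arrival or completion at a source, or a completion at a live station. A busy period of a live station that is not in progress initially is opened by an event. If this is a completion at a live station, the busy period in which that completion took place is its \emph{parent}. The \emph{line} of a busy period consists of itself, its parent, its parent's parent, and so on. A line ends at a source event or at the start of the trajectory. The trajectory \emph{forgets} on $(s,t]$ if the line of each busy period in progress at time $t$ ends at a source event later than $s$. If it does not forget, the members of some line cover $(s,t)$.

\begin{lem}\label{Llines}
From any initial state, with probability at least $1-C\eta^3$, every line in the first $T$ units of time has at most $K$ members.
\end{lem}

\begin{lem}\label{Lcoal}
Let $r<r'<h$, and let $B^\theta$ be obtained from $B$ by a pause at $r$. Suppose that
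\begin{enumerate}[(a)]
\item $B$ forgets on $(r',h]$, and its events there are more than $\eta$ apart;
\item for all $\theta\in[0,\Theta]$ outside a set of measure at most $\eta/d$, $B^\theta$ forgets on $(r,r']$ and has no simultaneous events there.
\end{enumerate}
Then $B^\Theta(h)=B(h)$.
\end{lem}

\noindent\textbf{Remark.} We apply Lemma \ref{Lcoal} with $r$ a stopping time, so that each $B^\theta$ is a copy of the Markov chain. Its events form a subset of a Poisson process of rate $Cd$. They are therefore a.s.\ distinct, and those of $B$ fail to be $\eta$ apart with probability at most $Cd^2T\eta$. Suppose that some property of $B^\theta$ fails with probability at most $C\eta^3$ for each $\theta$. By Fubini's theorem and Markov's inequality, it fails on a set of $\theta$ of measure above $\eta/d$ with probability at most $Cd\Theta\eta^2$. Both probabilities are at most $CT^2\eta$.

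\section{Our Algorithm and Main Results}

Consider the whole network on the two-sided input. For $s\le0$ and $z\in\mathbb Z_+^d$, the set $\{b:F(s,b)\le z\}$ contains $0$ and is closed under componentwise minima. By the law of large numbers and $R^{-1}\ge0$, it is bounded below. It therefore has a least element $\beta(s,z)\le0$. Each coordinate of $\beta(s,z)$ is the end of an entry, and $F(s,\beta(s,z))=z$, since otherwise a coordinate could be lowered.

\begin{lem}\label{Lloynes}
On $[s,0]$, the queue lengths and residual times of the trajectory from $(s,\beta(s,z))$ have the same law as those of the GJN started at time $s$ with queues $z$, fresh services and stationary arrivals.
\end{lem}

Let $T_1$ be the least scale such that $T\ge K(T)^5/\delta^2$ for all $T\ge T_1$.

\smallskip\noindent\textbf{Main Procedure:}
\begin{enumerate}
\item Generate $T_0$ and set $T\leftarrow\max(T_0,T_1)$.
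\item Put $z_i=\lfloor\gamma K^2/\delta_i\rfloor$. Drain at time $-T$ from $b^0=-3T\mathbf 1$ to the target $z$. Let $B^-$ be the trajectory that starts there.
\item Cut $[-T,0]$ into $K+2$ equal pieces. Compute $B^-$ at their endpoints, treating each piece as a task for the procedure Advance of Section 5.
\item Let $B^+$ be obtained from $B^-$ by a pause of length $\Theta$ at the end $r$ of the $K$-th piece. Simulate the pause event by event, and compute $B^+(0)$ as in Step 3.
\item If no call has failed and $B^-(0)=B^+(0)$, output the state at time $0$ in this position. Otherwise set $T\leftarrow2T$ and return to Step 2.
\end{enumerate}

By the state we mean the queue lengths, the residual service times at the busy stations and the residual interarrival times.

\begin{thm}\label{T1}
Under Assumptions 1 and 2, the output of the Main Procedure has exactly the stationary distribution of the GJN. Its expected cost is at most
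\[
C\bigl(\log(2/\delta)\bigr)^{\kappa d^2},
\]
where $\kappa$ is an absolute constant and $C$ does not depend on the loads. Moreover, the state at time $t$ of the network started empty can be sampled exactly at expected cost at most $C(\log(2+t))^{\kappa d^2}$, uniformly over all stable loads.
\end{thm}

For large networks we add one condition.

\smallskip\noindent\textbf{Assumption 3.} $\lambda_i>0$ and $Q_{i0}>0$ for every $i$.

\begin{thm}\label{T2}
Under Assumptions 1--3, let $\chi=\max_i\delta_i/\delta$. The stationary distribution can be sampled exactly at expected cost at most
\[
C\bigl(d\,\chi\log(2/\delta)\bigr)^{C},
\]
where $C$ depends only on the list of laws and on $c_0$.
\end{thm}

Theorem \ref{T1} is proved in Section \ref{Smain} and Theorem \ref{T2} in Section 6.

\section{Execution of Step 3 in the Main Procedure: Fast-Forwarding the Network}

Put $a_k=\gamma^{4(d-k+1)}$. A task with $k$ live stations is \emph{admissible} if it satisfies \eqref{src} and $y_i\le a_kK^2/\delta_i$ for $i\in I$. It is \emph{regular} if its input is regular on $[0,h+k\Theta]$. We define Advance by recursion on $k$; for $k=0$ there is nothing to compute. Set
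\[
\Lambda=K^{4d+7},\qquad L=50K\Lambda .
\]

\subsection{Removing a Station}
For a trajectory let $M(t)=\max\{K^4,\max_{i\in I}Y_i(t)\}$. To \emph{walk} along the trajectory is to repeat the following step. From time $t$, go forward by
\[
\ell=\min\{M(t)^2/K^4,\ h-t\}.
\]
If $M(t)=K^4$, do this event by event. Otherwise remove from $I$ a station with the longest queue, add $\ell$ to its position, and call Advance for the remaining stations, with horizon $\ell$ and the input shifted to the current time and position.

The number of steps is measured by the \emph{clock} of an interval $J$, defined as $\int_JK^4M(t)^{-2}\,dt$. The next lemma says that a station cannot stay busy for many steps.

\begin{lem}\label{Lclock}
Consider a trajectory of a task, from any initial state. Outside an event of probability $C\eta^3$ the following holds. If $Y_j\le a_0K^2/\delta_j$ up to time $h$ for all $j\in I$, then every subinterval of $[0,h]$ throughout which some fixed live station is busy has clock at most $\Lambda$.
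\end{lem}

\subsection{Skipping the Past}
For an integer $0\le u\le h$ put
\begin{equation}\label{target}
z_i(u)=\bigl\lfloor\min\{y_i+\gamma a_kK\sqrt{2u},\ \gamma a_kK^2/\delta_i\}\bigr\rfloor .
\end{equation}
Let $\beta(u)$ be the result of draining at time $u$ from $0$ to the target $z(u)$, and let $B^{(u)}$ be the trajectory from $(u,\beta(u))$. As $z(0)=y$, the trajectory we want is $B=B^{(0)}$. Call $u$ \emph{early} if the walk along $B^{(u)}$ needs more than $L$ steps to reach $h$. This can be tested by walking $L$ steps. The integer $\lfloor h\rfloor$ is not early.

\smallskip\noindent\textbf{Procedure Advance:}
\begin{enumerate}
\item If $0$ is not early, walk along $B$ and return $B(h)$.
\item Otherwise find by bisection an early $u$ such that $u+1$ is not early. (This requires no monotonicity in $u$.)
\item Walk along $B^-=B^{(u)}$ to time $h$. Divide the first $5K\Lambda$ steps into $K$ groups of $5\Lambda$. Fail unless each group is a round. Let $r$ be the end of the last group.
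\item Let $B^+$ be obtained from $B^-$ by a pause of length $\Theta$ at $r$, and walk along it to time $h$. If $B^-(h)=B^+(h)$, return this value. Otherwise fail.
\end{enumerate}
The procedure also fails if a recursive call fails.

\begin{prop}\label{Padv}
On a regular admissible task with $k$ live stations, Advance costs at most $K^{(4d+10)(k+1)}$, and it either returns $B(h)$ or fails. For an admissible task, the probability that it is regular and Advance fails is at most $(CT^3L)^k\eta$.
\end{prop}

\begin{proof}
We use induction on $k$. Suppose that the task is regular and admissible.

\emph{The steps are valid.} By Lemma \ref{Lbounds}, $B^{(u)}$ has queues at most $\gamma^2a_kK^2/\delta_i$. By \eqref{close}, after a pause of length at most $\Theta$ the queues are at most $\gamma^3a_kK^2/\delta_i\le a_{k-1}K^2/\delta_i$. By Lemma \ref{Lbounds} ii), during a step that starts with $M(t)=M$ the queues change by at most $CK\sqrt{1+\ell}\le M/2$. Hence a removed station $j$ does stay busy. It satisfies $\delta_j\sqrt\ell\le\delta_jM/K^2\le a_0\le K$, so the subtask is admissible. The subtask is also regular, because positions at time $t$ lie in $[0,t+\Theta]$.

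It follows too that each step has clock at most $4$, and each step but the last has clock at least $1/4$. If two trajectories satisfy \eqref{close}, their clocks on any interval are within a factor $4$.

\emph{The answer is correct.} Lemma \ref{Lbounds} gives $Y(u)\le z(u)$, so $\beta(u)\le B(u)$. The trajectory $B$ started from $0\le B^-(r)$. If Step 3 does not fail, \eqref{sand} gives $B^-(h)\le B(h)\le B^+(h)$.

\emph{The cost.} Let $|u-u'|=1$, and suppose that $m=\max_i(\beta_i(u')-\beta_i(u))/w_i\ge C_0K^2$. At a maximizing $i$ we have $\beta_i(u')>0$. Inequality \eqref{key} of the Appendix gives
\[
z_i(u')=F_i(u',\beta(u'))\le F_i(u',\beta(u))-m/4\le z_i(u)+CK-m/4 .
\]
This contradicts $|z(u)-z(u')|\le CK$. Thus $|\beta(u)-\beta(u+1)|\le\Theta$, and $B^{(u)}$, $B^{(u+1)}$ satisfy \eqref{close}.

For the $u$ found in Step 2, the total clock of $B^{(u+1)}$ is at most $4L$. So that of $B^-$ is at most $16L+1$, and that of $B^+$ is at most $4(16L+1)$. Both walks have at most $300L$ steps. A drain, a pause, and a step apart from its recursive call each cost at most $K^7$. Hence the largest cost $\Gamma_k$ satisfies $\Gamma_k\le CL\log T\,(\Gamma_{k-1}+K^7)$, which gives the stated bound.

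\emph{Failure.} Let $\varepsilon_k$ be the supremum of the probability in question. The bisection looks into the future, so we fix $u$ and afterwards sum over its at most $T+1$ values.

The position $\beta(u)$ is found by reading the sources up to time $u$ and each live station up to $\beta_i(u)$. So $B^-=B^{(u)}$ is a copy of the Markov chain, started from a random state. The endpoints of its steps, including $r$, are stopping times, and the same holds for $B^+$. By the strong Markov property, the probability that one of the first $300L$ steps of either walk is a regular admissible subtask that fails is at most $600L\varepsilon_{k-1}$.

By the Remark after Lemma \ref{Lcoal}, the following holds outside an event of probability $CT^2\eta$. The events of $B^-$ are more than $\eta$ apart. The conclusions of Lemmas \ref{Llines} and \ref{Lclock} hold for $B^-$. For all $\theta\in[0,\Theta]$ outside a set of measure $\eta/d$, they also hold for $(B^-)^\theta$, which has no simultaneous events.

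Suppose that, in addition, the task is regular and $u$ is early. Each group has clock at least $5\Lambda/4$, so it is a round. More than $45K\Lambda$ steps follow $r$. We can therefore choose $r'$ so that $(r,r']$ and $(r',h]$ both have clock at least $5K\Lambda$ for $B^-$, and hence more than $K\Lambda$ for every $(B^-)^\theta$. Such an interval cannot be covered by $K$ intervals of clock at most $\Lambda$. So the hypotheses of Lemma \ref{Lcoal} hold, and $B^+(h)=B^-(h)$. We conclude that
\[
\varepsilon_k\le(T+1)(600L\varepsilon_{k-1}+CT^2\eta),\qquad\varepsilon_0=0 .\qedhere
\]
\end{proof}

\section{Large Networks}

In this section Assumptions 1--3 hold, \emph{constants do not depend on $d$}, and $\bar\delta=\max_i\delta_i$. The cost in Proposition \ref{Padv} is exponential in the number of live stations. We show that, at a given time, few stations need to be live.

\subsection{Uniformity of the Estimates}\label{Sunif}
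\emph{(a) Linear estimates.} We have $c_0\le\phi_j\le1/c_0$ and $\sum_j\phi_jQ_{ji}\le\phi_i$. So the routing graph has bounded in-degrees and out-degrees. Also $(\mathrm{Id}-Q^\top)^{-1}\mathbf 1\le\phi/c_0$ and $(\mathrm{Id}-Q)^{-1}\mathbf 1\le1/c_0$. Hence every $R_I^{-1}$ has bounded row and column sums. The constants in Lemma \ref{Laccess}, \eqref{lin}, Proposition \ref{Pcomp} and \eqref{close} are therefore uniform. Lemmas \ref{Lcoal} and \ref{Lloynes} contain no constants.

\emph{(b) Queue bounds.} In the proof of Lemma \ref{Lbounds} take $U=I$ and $\epsilon=\delta$. This gives i) and iii), with $\delta$ in place of $\delta_i$ and a uniform $\gamma$, which we do not enlarge. Accordingly we put $z_i=\lfloor\gamma K^2/\delta\rfloor$ in the Main Procedure. If $\tau\le\bar\delta^{-2}$, every station falls under the first case in the proof of ii). So ii) holds for such $\tau$ with $a=1$ and no condition on the queues.

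\emph{(c) Lines.} In the proof of Lemma \ref{Llines}, each transition has probability at least $c/d$. A transition changes at most two components. It can be reversed in a bounded number of moves, using only the entrances and exits of the stations concerned. The predecessor of each station is its own external stream. The bound $(1-c^d)^{\lfloor K/d\rfloor}$ thus becomes $(1-(c/d)^C)^{K}$. The lemma follows if we take $p$ to be a large constant.

\emph{(d) Tasks.} We now call a task admissible if $h\le\bar\delta^{-2}$, whatever $y$ is. We replace \eqref{target} by $z_i(u)=y_i+\lfloor\gamma K\sqrt{2u}\rfloor$. In the proof of Lemma \ref{Lclock}, take $n$ with $nK^3\le\sqrt h$, $n'=nK^2$ and $U=\emptyset$. No queue bounds are then needed, only boundedly many $Z_j$ are nonzero, and the lemma holds with $\Lambda=K^{11}$. In Proposition \ref{Padv} the queue bounds served only to give admissibility and to invoke Lemmas \ref{Lbounds} and \ref{Lclock}. By (b), the proposition now holds with cost $K^{14(k+1)}$.

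\subsection{Few Queues Are Short}

\begin{lem}\label{Lsmall}
For every initial state, every $t\ge\bar\delta^{-2}$, every $D\ge C$ and every set $J$ of stations,
\[
P\bigl(Y_i(t)\le D\text{ for all }i\in J\bigr)\le(CD\bar\delta)^{c|J|}.
\]
\end{lem}

\begin{proof}
Let $m=|J|$. We first study a window $[0,\tau]$ with $C\le\tau\le\bar\delta^{-2}$, from any state. A tilde denotes an input function minus its linear part. Put $\omega_j=\omega_j'+\omega_j''$, where
\[
\omega_j'=\tau^{-1/2}\sum_{k=0}^d\sup_{b\le\tau}|\tilde S_{jk}(b)|,\qquad
\omega_j''=1+\bigl\lfloor\tau^{-1/2}\sup_{s\le\tau}(-\tilde N_j(s))\bigr\rfloor .
\]
These $2d$ variables are independent. Doob's inequality for the exponential martingales of the phase processes gives $Ee^{c\omega_j}\le C$.

Let $A_{ij}=\mathbf 1\{j=i\text{ or }Q_{ji}>0\}$, and let $H(s)=s\mathbf 1-B(s)$ be the vector of idle times. Since $\bar\delta\tau\le\sqrt\tau$,
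\[
\bigl|Y_i(s)-Y_i(0)-\tilde N_i(s)-(RH(s))_i\bigr|\le C\sqrt\tau\,(A\omega)_i,\qquad s\le\tau .
\]
So $(RH)_i\le C\sqrt\tau(A\omega)_i$ while $i$ is idle. While $i$ is busy, $(RH)_i$ does not increase. Hence $H(\tau)\le C\sqrt\tau R^{-1}A\omega$. Using $RH\ge-CAH$, we get
\begin{equation}\label{window}
Y_i(\tau)\ge Y_i(0)+\tilde N_i(\tau)^+-\sqrt\tau\,(G\omega)_i,\qquad G=C(A+AR^{-1}A).
\end{equation}
The matrix $G$ has bounded row and column sums, and $G_{ii}\ge1$. Define
\[
V=\sum_{i\in J}Y_i,\quad \Omega=\sum_{i\in J}(G\omega)_i,\quad Z=\#\{i\in J:\tilde N_i(\tau)\ge\sqrt\tau\,((G\omega)_i+1)\}.
\]
By \eqref{window}, $V(\tau)\ge V(0)-\sqrt\tau\,\Omega$ and $V(\tau)\ge\sqrt\tau\,Z$.

The variable $\Omega$ is a combination of the $\omega_j$ with bounded nonnegative coefficients of total at most $Cm$. Thus $Ee^{x\Omega}\le e^{Cxm}$ for small $x>0$, and $P(\Omega>C_1m)\le e^{-m}$ for some $C_1$. Condition on all $\omega_j',\omega_j''$; the arrival streams remain independent. If $\Omega\le C_1m$, at least $m/2$ indices in $J$ have $\omega_i''\le(G\omega)_i\le2C_1$. By the invariance principle, for each integer $1\le k\le2C_1$,
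\[
P\bigl(\omega_i''=k,\ \tilde N_i(\tau)\ge(2C_1+1)\sqrt\tau\bigr)\ge c .
\]
So each such index is counted by $Z$ with conditional probability at least $c$. Hence $Ee^{-Z}\le e^{-m}+(1-e^{-m})e^{-cm}\le e^{-c'm}$. By the Cauchy--Schwarz inequality there is a constant $\epsilon\le1/2$ such that
\begin{equation}\label{one}
Ee^{-Z/2+\epsilon\Omega}\le e^{-cm}.
\end{equation}

Now take consecutive windows of lengths $\tau_k=\epsilon^{2(k-1)}\bar\delta^{-2}/2$, $k=1,\dots,n$, the last ending at $t$. Here $n$ is maximal with $\sqrt{\tau_n}\ge D$; if there is no such $n$, the lemma is trivial. For each $k$ we have $V(t)\ge\sqrt{\tau_k}Z_k-\sum_{l>k}\sqrt{\tau_l}\,\Omega_l$. If $V(t)\le mD$, dividing by $\sqrt{\tau_k}$ and summing gives $\sum_kZ_k\le2m+2\epsilon\sum_k\Omega_k$. By \eqref{one} and the Markov property, this has probability at most $e^{m-cmn}$. Since $n\ge c\log(1/(CD\bar\delta))$, the lemma follows.
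\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We change only the way in which Steps 3 and 4 of the Main Procedure cross a piece. Put $D=K^{-q}/\bar\delta$, with $q$ a large constant. If $D\le K^4$, simulate event by event, at cost at most $TK^2\le T\bar\delta^2K^{2q+10}$. Otherwise use steps of length $D^2/K^4$, shortened at the ends of the pieces. In each step call Advance, with live set $\{i:Y_i\le D\}$. By Section \ref{Sunif}(b), the other stations stay busy during the step. The tasks are admissible.

The argument of Section \ref{Smain} applies with the uniform constants above. It shows that the output is exact and that a scale $T>T_1$ is used with probability at most $CT^{-10}$.

To bound the cost at scale $T\ge T_0$, note that there are at most $CT\bar\delta^2K^{2q+4}$ steps, and that they start at deterministic times. By \eqref{close}, the live sets of both $B^-$ and $B^+$ at time $t$ lie in $J(t)=\{i:Y_i^-(t)\le2D\}$. For $t\le-T+\bar\delta^{-2}$ this set is empty, since the queues start from $\lfloor\gamma K^2/\delta\rfloor$ and move by at most $2\gamma K/\bar\delta$. For later $t$, Lemmas \ref{Lloynes} and \ref{Lsmall} give
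\[
EK^{28|J(t)|}\le\sum_JK^{28|J|}P(J\subseteq J(t))\le\bigl(1+K^{28}(CK^{-q})^c\bigr)^d\le e,
\]
if $q$ is large, because $K\ge d$. So the cost at scale $T$, counted on $\{T\ge T_0\}$, has $L^2$ norm at most $T\bar\delta^2K^C$. At $T=T_1$ this is at most $C\chi^2K(T_1)^C$, and $\log T_1\le C\log(2d/\delta)$. By the Cauchy--Schwarz inequality the larger scales contribute at most $C\sum_{T>T_1}T^{-4}K(T)^C\le Cd^C$. \qed

\section{Appendix: Technical Proofs}

\subsection{Proofs of the Comparison Results}

\begin{proof}[Proof of Proposition \ref{Pcomp}]
i) Compare two evolutions, possibly with pauses, such that the sources of the second are never behind those of the first. If $B\le B'$ and $B_i=B_i'$, then $Y_i\le Y_i'$, so $\dot B_i\le\dot B_i'$. The derivatives are constant on a right neighborhood, so the order is never lost. This gives the first claim and $B^\theta\le B^{\theta'}$. Now $B^{\theta'}$ is $B^\theta$ with a further pause of length $\theta'-\theta$. Letting the sources run during this further pause gives $B^{\theta'}(t)\le B^\theta(t+\theta'-\theta)\le B^\theta(t)+\theta'-\theta$.

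ii) Let $b\ge B(r)$ be the position at some moment of the pause, and suppose that $B'(r)\not\le b$. Since $B'$ started below $b$, there is a last moment at which $B'\le b$. At that moment some station $i$ has $B_i'=b_i$ and is busy. By monotonicity of $F$ we have $F_i(r,b)>0$, and also $b_i<B_i'(r)$. So during the pause $\sum_i(B_i'(r)-b_i)^+$ decreases at rate at least one until it vanishes. Now apply i).

iii) Suppose that $m\ge C_0K^2$, $b'\le b+mw$ and $b_i'\ge b_i+\alpha mw_i$. By \eqref{reg} and the identity $\sum_{j\in I}\mu_jQ_{ji}w_j=\mu_iw_i-1$,
\begin{equation}\label{key}
F_i(t,b')-F_i(t,b)\le m(\mu_iw_i-1)-\alpha m\mu_iw_i+CK\sqrt m\le-m/4,
\end{equation}
if $C_0$ is large. Let $m^*$ be the maximum of $m(\cdot)$ on $[s,t]$. When $Y_i=0$ we must have $B_i'-B_i<\alpha m^*w_i$, since otherwise \eqref{key} would give $Y_i'<0$. When $Y_i>0$, the difference $B_i'-B_i$ does not increase. Hence $m^*\le\max\{m(s),\alpha m^*\}$, so $m^*=m(s)$. If $i$ idles in $[s,t]$, the same two facts give $B_i'(t)-B_i(t)\le\alpha m(s)w_i$.

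iv) Let $b\le\beta\le b+mw$ with $m\ge C_0K^2$, and let a sweep take $b$ to $b'$. Let $\hat b$ be $b$ with its $i$-th coordinate replaced by $b_i'$. If $\beta_i>b_i'+\alpha mw_i$, then \eqref{key} gives $z_i=F_i(t,\beta)<F_i(t,\hat b)\le z_i$, which is absurd. So after $K$ sweeps the distance to $\beta$ is at most $CK^2$. At most $CdK^2$ completions then remain, and each sweep performs at least one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lbounds}]
On an interval of length $\tau$ write $x=\Delta B-\rho\tau$, where $\Delta$ denotes the increment. Then $x_j\le\delta_j\tau$, with equality if $j$ is busy throughout. By \eqref{lin}, $Rx=-\Delta Y+O(K\sqrt{1+\tau})$.

i) and iii). Fix $i$ and a small constant $c_1$. By the pigeonhole principle there is $\epsilon\in[c_1^d\delta_i,\delta_i]$ such that no $\delta_j$ lies in $(c_1\epsilon,\epsilon)$. Let $U=\{j\in I:\delta_j\ge\epsilon\}$, $W=R_U^{-1}Y_U\ge0$ and $w=R_U^{-1}\mathbf 1$. Live stations outside $U$ have $x_j\le c_1\epsilon\tau$, and the entries $R_{kj}$ with $k\neq j$ are nonpositive. Therefore
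\[
\Delta W\le-x_U+Cc_1\epsilon\tau+CK\sqrt{1+\tau},
\]
with $C$ independent of $c_1$. If $j\in U$ is busy throughout and $c_1$ is small, this gives $\Delta W_j\le-\epsilon\tau/4+CK^2/\epsilon$.

Put $m_0=\max_jW_j(0)/w_j$, $f(t)=(m_0-\epsilon t/(4|w|))^+$ and $m^*=\sup_{t,j}(W_j(t)/w_j-f(t))^+$. If $j$ is idle at time $s$, or starts a busy period then, we have $Y_j(s)\le CK$. From $\mu_jW_j=Y_j+\sum_{k\in U}\mu_kQ_{kj}W_k$ we obtain
\[
W_j(s)-w_jf(s)\le\alpha m^*w_j+CK .
\]
This also holds at $s=0$. During a busy period the left side grows by at most $CK^2/\epsilon$. Hence $m^*\le\alpha m^*+CK^2/\epsilon$, and
\[
Y_i(t)\le\mu_iW_i(t)\le C\bigl(f(t)+K^2/\epsilon\bigr).
\]
Since $m_0\le C\max_{j\in U}Y_j(0)$ and $\epsilon\ge c\delta_i$, both i) and iii) follow.

ii) Let $g=aK\sqrt{1+\tau}$, and let $x(s)$ refer to the interval $[t,s]$, $s\le t+\tau$. If $\delta_j\sqrt{1+\tau}\le K$, then $x_j\le g$. Otherwise i) gives $Y_j(t)\le Cg$, so $(Rx)_j\le Cg$. Applying \eqref{max} at the index that maximizes $x_j/w_j$ gives $x\le Cg$.

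Next let $(j,s)$ maximize $-x_j(s)/w_j$, with value $m>0$. Since $x_j$ increases strictly while $j$ is busy, $s$ is a limit of times at which $j$ is idle. At those times $(-Rx)_j\le Cg$. Continuity and \eqref{max} give $m\le Cg$. Thus $|x|\le Cg$, and so $|\Delta Y|\le Cg$.
\end{proof}

\subsection{Proofs of the Coalescence Results}

\begin{proof}[Proof of Lemma \ref{Llines}]
Consider the Markov chain formed by the live queues and the phases of the sources and the busy live stations. Uniformize it at rate $\nu=Cd$ to obtain a chain $X_n$ with $X_0=x_0$. Label each transition $e$ by what happens in it, and let $P_e$ be its probability. Every transition other than a dummy one has $P_e\ge c$.

If $e$ leads from $x'$ to $x$, the chain can return from $x$ to $x'$ in at most $C$ non-dummy transitions. Indeed, a customer can be added to any live station by pushing one along a route from a source. A customer can be removed by pushing one along a route that leaves $I$. Use such moves to restore the queues, and to make each component involved renew at least once. At each renewal choose an initial phase from which the phase required by $x'$ is accessible. Finally move the phases to their required values.

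Let $n_1=\lceil2\nu T\rceil$ and $\zeta=1-1/n_1$. Let $\sigma$ be independent of the chain, with $P(\sigma=n)=(1-\zeta)\zeta^n$, and put $g(x)=\sum_n\zeta^nP(X_n=x)$. The path up to time $\sigma$, read backwards, is a Markov chain. From $x$ it undoes $e:x'\to x$ with probability $\zeta g(x')P_e/g(x)$, and it stops with probability $\mathbf 1\{x=x_0\}/g(x)$. To check this, multiply these probabilities along a path and use $P(X_\sigma=x)=(1-\zeta)g(x)$. By the preceding paragraph, $g(x')\ge cg(x)$. So \emph{every non-dummy transition into $x$ is undone with probability at least $c$.}

For each live $i$, call the previous node on a fixed shortest route from the sources to $i$ its predecessor. Follow backwards the line of a busy period in progress at time $\sigma$. Before it reaches the opening of a busy period of $i$, the backward chain must visit a state $x$ with $Y_i=1$. There is a forward path to $x$ of bounded length in which the predecessor sends a customer to the empty station $i$, after which only phases change. So, given the backward history up to the first such visit, the busy period was opened by the predecessor with probability at least $c$. If this happens $d$ times in a row, the line has reached a source. Hence the line has more than $K$ members with probability at most $(1-c^d)^{\lfloor K/d\rfloor}$.

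For $n\le n_1$ we have $P(\sigma=n)\ge1/(4n_1)$. So a line with more than $K$ members occurs within $n_1$ steps with probability at most $4n_1d(1-c^d)^{\lfloor K/d\rfloor}$. More than $n_1$ steps occur by time $T$ with probability at most $e^{-cT}$. Both terms are at most $C\eta^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcoal}]
We first prove the following claim. \emph{If a trajectory forgets on $(s,t]$, and its events there are more than $\theta$ apart, then a pause of length $\theta$ at $s$ does not change its position at $t$.}

Such a pause amounts to delaying all source events after $s$ by $\theta$ and observing the network at time $t+\theta$. Call an event after $s$ \emph{new} if it is a source event, or if it completes a service that was started by a new event. Delay the new events in $(s,t]$ by $\theta$ and leave the others in place. The order of the events does not change. Hence the queues after each event are unchanged, and each service is started by the same event as before. Each service also keeps its duration, since its start and its end are both delayed or both not.

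Because the trajectory forgets, every service in progress at $t$ was started by a new event. At time $t+\theta$ in the delayed schedule it has therefore received the same amount of work as before, and is still in progress. So this schedule is the evolution of the network with delayed sources up to time $t+\theta$, and the final position is the same. The claim is proved.

By Proposition \ref{Pcomp} i), $\theta\mapsto B^\theta(r')$ is nondecreasing and $1$-Lipschitz. By the claim, applied to $B^\theta$, its right derivative vanishes at every $\theta$ that satisfies (b). Hence $\sum_i(B^\Theta_i(r')-B_i(r'))\le\eta$. By Proposition \ref{Pcomp} ii), from time $r'$ on $B^\Theta$ lies below the trajectory obtained from $B$ by a pause of length $\eta$ at $r'$. By (a) and the claim, that trajectory equals $B$ at time $h$. Thus $B(h)\le B^\Theta(h)\le B(h)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lclock}]
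Fix $i\in I$ and $n\in\{1,2,4,\dots\}$ with $nK^{2d+1}\le\sqrt h$. Choose $n'=nK^{2k}$, $1\le k\le d$, so that no live $j\ne i$ has $\delta_j\in(1/n',K^2/n']$. Let $U=\{j\in I\setminus\{i\}:\delta_j>K^2/n'\}$. By \eqref{src}, every station outside $U\cup\{i\}$, live or not, has $\delta_j\le1/n'$. We claim that, from any state with
\begin{equation}\label{trial}
Y_i\le n\quad\text{and}\quad Y_j\le a_0K^2/\delta_j\ \ (j\in U),
\end{equation}
station $i$ is empty at some time in $[0,\tau]$, $\tau=n'^2$, with probability at least $c$.

For $j\in U$, let $v_j$ be the probability that a customer at $j$ reaches $i$ while visiting only stations of $U$ on the way. Put $v_i=1$, and $v_j=0$ elsewhere. By \eqref{trial}, $v\cdot Y(0)\le Cn'$. For each station $j$ put
\[
Z_j(b)=\sum_{k=1}^dv_kS_{jk}(b)-v_jS_j(b),\qquad g_j=(Qv-v)_j .
\]
Then $Z_j$ has rate $\mu_jg_j$. We have $g_i<0$ and $g_j=0$ on $U$, while $Z_j$ is nondecreasing for all other $j$. If $i$ is busy throughout $[0,\tau]$, then
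\begin{equation}\label{work}
0\le v\cdot Y(\tau)\le Cn'+v\cdot N(\tau)+\sum_{j\ne i}\sup_{b\le\tau}Z_j(b)+Z_i(\tau).
\end{equation}
By the flow equations, the linear parts of the random terms add up to
\[
\tau\Bigl(v\cdot\lambda+\sum_j\mu_jg_j\Bigr)=\tau\sum_j\mu_j\delta_jg_j\le Cn' .
\]
By the invariance principle, with probability at least $1/2$ the random terms other than $Z_i(\tau)$ exceed their linear parts by at most $Cn'$ in total. The process $Z_i$ is independent of them. It is a renewal reward process whose rewards have mean $g_i\le-c$ and are independent of the nondegenerate service times. So its asymptotic variance is at least $c$. Hence, for any constant $C'$, $Z_i(\tau)$ falls $C'n'$ below its linear part with probability bounded away from zero. For large $C'$ these two events contradict \eqref{work}. This proves the claim.

Start a trial of duration $\tau$ whenever \eqref{trial} holds and no trial is running. It succeeds if $i$ is empty at some time during it. At most $T$ trials start before $h$. So $K$ consecutive failures occur with probability at most $T(1-c)^K$. The sum of this over $i$ and $n$ is at most $C\eta^3$.

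Outside this event, an interval $J$ on which $i$ is busy meets at most $K+1$ trials. If the queue bounds hold, the time spent in $J$ with $Y_i\le n$ is at most $(K+1)n^2K^{4d}$. So the range $n/2<Y_i\le n$ contributes at most $4(K+1)K^{4d}$ to $\int_JY_i^{-2}dt$. There are at most $K$ values of $n$. The remaining values of $Y_i$ exceed $\sqrt h/(2K^{2d+1})$ and contribute at most $4K^{4d+2}$. As $M\ge Y_i$, the clock of $J$ is at most $12K^{4d+6}\le\Lambda$.
\end{proof}

\subsection{Proofs of the Results on the Input}

\begin{proof}[Proof of Lemma \ref{Lloynes}]
Condition on the arrivals and put $v=z-N(s)\ge0$. Describe a position by the vector $n\in\mathbb Z^d$ of indices of the last completed entries. Then $F(s,\cdot)=N(s)-\Phi(n)$, where $\Phi_i(n)$ is $n_i$ minus the signed number of entries between $0$ and $n$ with destination $i$. The position $\beta(s,z)$ corresponds to a given $n\le0$ if and only if
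\begin{enumerate}[(A)]
\item $\Phi(n)=-v$, and
\item no $n'\le n$ other than $n$ has $\Phi(n')\ge\Phi(n)$.
\end{enumerate}
Event (B) depends only on the entries up to $n$, and its probability $p_0$ does not depend on $n$. Event (A) and the trajectory depend only on the entries above $n$. Let $X$ be the process in the lemma, and let $X^0$ be the network started with queues $z$ that uses the entries $1,2,\dots$ at each station. Shifting the entries by $n$ and summing over $n$, we get, for every nonnegative functional $g$,
\[
Eg(X)=p_0\,E[g(X^0)\,\xi],\qquad \xi=\#\{n\ge0:\Phi(n)=v\}.
\]

Place $v_i$ customers at each station $i$ and route them to the exit one at a time, using the entries $1,2,\dots$. Let $n^\circ$ count the entries used, so that $\Phi(n^\circ)=v$. Suppose that $\Phi(n)=v$, $0\le n'\le n$ and $n_i'=n_i$. Then $v_i-\Phi_i(n')\le0$, so station $i$ has no customer in position $n'$. This shows that $n^\circ\le n$ for every $n$ counted by $\xi$. It also shows that $X^0$ starts no entry above $n^\circ$ by time $0$.

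Thus $\xi=\#\{n\ge n^\circ:\Phi(n)=\Phi(n^\circ)\}$ is a fixed function of the entries above $n^\circ$. The routing has not examined these, so they are i.i.d.\ and independent of $X^0$. Hence $Eg(X)=p_0\,E\xi\;Eg(X^0)$. Taking $g=1$ gives $p_0E\xi=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Laccess}]
\emph{Exponential sequences.} Divide a sequence of standard exponentials into its first term and the blocks $(2^k,2^{k+1}]$, $k\ge0$; the first term is counted with block $0$. Halve each block repeatedly. A block of $m$ terms has a Gamma$(m)$ total, which we write as $m+\sqrt m\,V$. The left half of a dyadic piece of $2m$ terms takes a Beta$(m,m)$ fraction, which we write as $(1+V/\sqrt m)/2$. All these variables $V$ are independent. A partial sum with index $n$ involves $O(\log n)$ of them. We draw each when it is first needed and store it.

The two densities of $V$ are proportional, on their supports, to
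\[
(1+v/\sqrt m)^{m-1}e^{-\sqrt m\,v}\qquad\text{and}\qquad(1-v^2/m)^{m-1}.
\]
Both are at most $Ce^{-|v|/2}$, and at least $c$ on $[0,1/2]$, uniformly in $m$. We sample them by rejection from the density $e^{-|v|/2}/4$. Call a trial \emph{sure} if its proposal lies in $[0,1/2]$ and its acceptance uniform is below a small absolute constant, chosen to guarantee acceptance. Let $s$ be the probability of this. In block $k$, call a trial \emph{extreme} if $|v|>(k+1)^2$. This has probability $e_k=e^{-(k+1)^2/2}$.

Flag a variable if, in its infinite sequence of trials, an extreme trial precedes the first sure one. An unflagged variable has $|V|\le(k+1)^2$. The flags are independent, with known probabilities $e_k/(e_k+s)$. So the flagged variables are those hit by a Poisson process with mass $\log(1+e_k/s)$ per variable. Block $k$ has total mass at most $C2^{-k}$. We can therefore draw all the flags at the outset, by thinning, at bounded expected cost. To sample a variable given its flag, run the trials, and replace the first one that is sure or extreme by a trial conditioned to be of the type that the flag dictates. This also has bounded expected cost.

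We sample all flagged variables at once. Let $\ell=(3\log_2T)^2$, and suppose that they all have $|V|\le\ell$. Then so do all variables for indices up to $T^2$. Multiplying the fractions shows that a dyadic piece of $m\ge16\ell^2$ terms has total $m+O(\ell\sqrt m)$. Smaller pieces have total $O(\ell^2)$. An interval of indices is a union of at most two pieces of each size at least $16\ell^2$ and two remainders of $O(\ell^2)$ terms. So the partial sums $f$ satisfy
\begin{equation}\label{bern}
|f(x')-f(x)-\bar f\,(x'-x)|\le C\ell\sqrt{\ell^2+|x'-x|}.
\end{equation}

\emph{The other sequences.} For nondecreasing functions with rates bounded above and below, \eqref{bern} is preserved by scaling, addition, composition and generalized inversion. Only $C$ and the range change, by constant factors. Inverses are evaluated by bisection. Merging two Poisson processes gives the partial sums of a Bernoulli sequence. Inverting these gives the partial sums of a geometric sequence. From partial sums of independent i.i.d.\ sequences we then obtain those for a convolution by addition. We obtain those for a mixture or a geometric compound by composition with Bernoulli or geometric partial sums.

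Every phase-type law is obtained from exponential laws and the point mass at $0$ by finitely many convolutions, mixtures and geometric compoundings \cite{MO}. Destinations are obtained from boundedly many Bernoulli sequences. We use independent copies on the two half-lines. For each $N_i$, the interval covering the origin is drawn directly from the stationary phase process. In all we use at most $Cd^2$ exponential sequences. Bisections are nested at most three deep, so a query has expected cost $O(\log^4T)\le K$.

Let $T_0$ be the least scale at which $\ell$ bounds all flagged $|V|$ and all the intervals covering the origin. For $T\ge T_0$, \eqref{bern} implies \eqref{reg}, since $C\ell^2\le K$. A flagged variable with $|V|>\ell$ in block $k$ has probability at most $C\exp(-\max\{(k+1)^2,\ell\}/2)$. Summing gives $P(T_0>T)\le Cd^2e^{-c\ell}\le CT^{-10}$.
\end{proof}

\subsection{Validation of the Main Procedure and Proof of Theorem \ref{T1}}\label{Smain}

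Let $T\ge\max(T_0,T_1)$.

\emph{The range of positions.} A trajectory started at a position $b\le0$ stays at most $0$ until time $0$, because $b\le0$ and $b_i=0$ imply $F_i(t,b)\le F_i(0,0)=0$. We claim also that
\begin{equation}\label{range}
t\in[-2T,0],\quad b\le0,\quad F(t,b)\le K^3/\delta\quad\Longrightarrow\quad b\ge-3T .
\end{equation}
Let $T'\ge T$ be the least scale with $|b|\le5T'$. Apply \eqref{lin} at that scale to $(t,b)$ and $(0,0)$, and multiply by $R^{-1}$. As $T\ge T_1$, we get
\[
|b|\le2T+C\bigl(K^3/\delta+K(T')\sqrt{T'}\bigr)\le2T+T'/2 .
\]
If $T'>T$ this contradicts $|b|>5T'/2$. So $T'=T$, and \eqref{range} follows. In particular Step 2 computes $\beta(-T,z)$.

\emph{The lower bound.} Let $s=-2^kT$ with $k\ge1$, and let $B_s$ be the trajectory from $(s,\beta(s,0))$. Suppose that its queues at time $-2T'$ are at most $K(T')^3/\delta$, for some scale $T'\ge T$. This holds when $-2T'=s$. By \eqref{range}, Lemma \ref{Lbounds} iii) applies at scale $T'$. So the queues at time $-T'$ are at most $\gamma K(T')^2/\delta_i\le K(T'/2)^3/\delta$. By induction the queues at time $-T$ are at most $z$. Hence $B^-(-T)\le B_s(-T)\le0$.

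\emph{The upper bound.} By Lemma \ref{Lbounds} and \eqref{close}, the queues of $B^-$ and of all $(B^-)^\theta$, $\theta\le\Theta$, are at most $\gamma^2K^2/\delta_i+C\Theta$. In particular the tasks in Steps 3 and 4 are admissible. They are regular by \eqref{range}. If one of these trajectories has a station busy for time $\tau$, then \eqref{lin} gives $\delta\tau\le C(dK^2/\delta+K\sqrt{1+\tau})$. Hence
\[
\tau\le CdK^2/\delta^2<\frac{T}{K(K+2)} .
\]
So no piece can be covered by $K$ busy periods, and every piece is a round. By the law of large numbers, $\beta(s,0)/s\to\rho$. Thus for large $k$ the trajectory $B_s$ starts below $B^-(r)$, and \eqref{sand} gives
\[
B^-(0)\le B_s(0)\le B^+(0).
\]

\emph{Termination.} The position $\beta(-T,z)$ corresponds to one of at most $(CT)^d$ vectors of entry indices. Fix such a vector, and consider Steps 3 and 4 started from it with queues $z$. The entries above it are i.i.d., so the Markovian estimates apply. Proposition \ref{Padv} bounds the probability that one of the at most $2T$ calls is regular and admissible and fails. Take for $r'$ the end of piece $K+1$. As no piece is covered by $K$ busy periods, Lemmas \ref{Llines} and \ref{Lcoal} and the Remark give $B^-(0)=B^+(0)$ outside an event of probability $CT^2\eta$. Therefore
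\[
P(T\ge T_0\text{ and scale }T\text{ fails})\le(CT)^d\bigl(2T(CT^3L)^d+CT^2\bigr)\eta\le CT^{-10},
\]
by the definition of $\eta$. A scale $T>T_1$ is used only if $T_0>T/2$ or scale $T/2$ fails. This has probability at most $CT^{-10}$, so the procedure stops almost surely.

\emph{Exactness.} The output equals the state of $B_s$ at time $0$ for all sufficiently negative $s=-2^k$. By Lemma \ref{Lloynes}, this state has the law of the GJN run from empty for time $|s|$. That law converges in total variation to the stationary law. Hence the output is stationary.

\emph{Cost.} By Proposition \ref{Padv}, scale $T$ costs at most $CK\cdot K^{(4d+10)(d+1)}$. We have $K=\lceil(d\log T)^5\rceil$ and $\log T_1\le C\log(2/\delta)$. Summing over the scales gives the first bound in Theorem \ref{T1}.

For the state at time $t$, apply Advance to the task with $I=\{1,\dots,d\}$, $y=0$ and $h=t$. This task is admissible for all stable loads. Start from the least scale $T\ge\max(T_0,t)$, and double $T$ after each failure, keeping the input. Proposition \ref{Padv} and Lemma \ref{Laccess} give the second bound. \qed

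\end{document}
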